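# Enriques involutions, Kummer surfaces and Picard number 20 in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang proved that, in odd characteristic, the Néron–Severi lattice of a K3 surface detects fixed-point-free involutions exactly as it does over $\mathbb C$. We prove this criterion in the remaining characteristic 2, where it takes a stronger form. We also determine which Kummer surfaces in characteristic 2 cover an Enriques surface, and we classify the K3 surfaces of Picard number 20 in characteristic 2.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. Root lattices are negative definite, and a *root* is a vector of square $-2$. We write $U$ for the hyperbolic plane, $\Gamma=U\oplus E_8$, and $L(n)$ for the lattice $L$ with its form multiplied by $n$. An involution is *free* if it has no fixed point.

### Known results

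For $p>2$, Jang [J1, J2] proved the following about a K3 surface $X$.

1. $X$ has a free involution if and only if $\Gamma(2)$ embeds primitively in $\mathrm{NS}(X)$ with no root in the orthogonal complement.
2. $X$ is a Kummer surface if and only if the Kummer lattice $J$ embeds primitively in $\mathrm{NS}(X)$.
3. Every Kummer surface has a free involution.
4. K3 surfaces of Picard number $\rho=20$ are classified by the positive definite binary quadratic forms whose discriminant is a nonzero square modulo $p$.

The complex prototypes are due to Namikawa [Na], Keum [Ke], Nikulin [N1] and Shioda–Inose [SI]. Still for $p>2$, statement 1 was refined to a description of all free involutions by Laface–Tirabassi [LT] for ordinary surfaces and by Behrens [Be] for supersingular ones. Taelman [Tae] describes ordinary K3 surfaces over finite fields by linear algebra. His existence theorem is conditional in general, and unconditional when $\rho\ge12$ and $p\ge5$.

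For $p=2$, Crew [Cr] proved that a K3 surface with a free involution is ordinary. Inseparable canonical covers of Enriques surfaces are studied in [EHS, KK, KS, M1, KKS]. Matsumoto [M2] found the lattices and curve configurations that replace those in statement 2.

### New results

We settle statements 1, 3 and 4 for $p=2$. **From now on $p=2$, and $X$ is a K3 surface over $k$.**

**Theorem A.** *The following are equivalent.*

* *(i) $X$ has a free involution.*
* *(ii) $\Gamma(2)$ embeds primitively in $\mathrm{NS}(X)$ with no root in the orthogonal complement.*
* *(iii) $X$ is not supersingular and $\Gamma(2)$ embeds primitively in $\mathrm{NS}(X)$.*

*In that case $X$ is ordinary, and $\iota\mapsto\mathrm{NS}(X)^\iota$ is a bijection from the free involutions to the primitive sublattices isometric to $\Gamma(2)$ that contain an ample class.*

Thus Jang's criterion holds over every algebraically closed field. The condition with no reference to roots also has a geometric meaning.

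**Theorem B.** *$X$ is birational to the canonical double cover of an Enriques surface if and only if $\Gamma(2)$ embeds primitively in $\mathrm{NS}(X)$. Every supersingular $X$ has these properties.*

For an even lattice $L$, let $q$ be the quadratic form $x^2/2 \bmod 2$ on $L/2L$.

**Theorem C.**

* *(a) If $16\le\rho(X)\le20$, then $X$ has a free involution if and only if $q$ vanishes on a $10$-dimensional subspace of $\mathrm{NS}(X)/2\mathrm{NS}(X)$.*
* *(b) A Kummer K3 surface $\mathrm{Km}(A)$ has a free involution if and only if $A$ is ordinary.*
* *(c) If $\rho(X)=19$, then $X$ has a free involution $\iff$ $X$ is a Kummer surface $\iff$ $4\mid\det\mathrm{NS}(X)$.*
* *(d) If $\rho(X)=20$, then $X$ is a Kummer surface and has a free involution.*

**Theorem D.** *There are bijections between the isomorphism classes of*

* *(i) abelian surfaces over $k$ with $\rho=4$,*
* *(ii) K3 surfaces over $k$ with $\rho=20$,*
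* *(iii) oriented even positive definite lattices of rank $2$ and determinant $d\equiv7\pmod 8$.*

*The map from (i) to (ii) is $A\mapsto\mathrm{Km}(A)$. The map from (ii) to (iii) takes the transcendental lattice of the canonical lift. All these surfaces are defined over finite fields. The number of K3 surfaces with a given $d$ is the sum of class numbers $\sum_{f^2\mid d}h(-d/f^2)$.*

To my knowledge Theorems A, C and D are new, apart from the ordinarity assertions, which follow from Crew's theorem. The finite height half of Theorem B is new as well. Its supersingular half is close to the work of Ekedahl–Hyland–Shepherd-Barron [EHS] and Katsura–Kondō–Schütt [KKS], and there I claim only a direct proof.

The strategy of lifting $X$ with its Néron–Severi group is Jang's. He recognises the reduced involution as free using its action by $-1$ on the $2$-form, which gives no information when $p=2$. Instead, we exclude isolated fixed points by a dimension count in mixed characteristic, and fixed curves by the minimal model program.

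## 2. Preliminaries

Write $L_\ell=L\otimes\mathbb Z_\ell$, and keep the symbol $U$ over $\mathbb Z_\ell$. Let $\Lambda=U^3\oplus E_8^2$. For every prime $\ell$ we have $E_8\otimes\mathbb Z_\ell\cong U^4$, so $\Lambda_\ell\cong U^{11}$. Put $W=W(k)$ and $K=W[1/2]$. We use the following standard facts.

**(F1)** If $X$ has finite height $h$, then $\mathrm{NS}(X)_2$ is a primitive sublattice of $H=H^2_{\rm fl}(X,\mathbb Z_2(1))$, which is a unimodular $\mathbb Z_2$-lattice of rank $22-2h$. See [Il, II.5 and II.7.2]. Unimodularity holds because $H\otimes W$ is the slope one part of crystalline cohomology, which is an orthogonal direct summand.

**(F2)** If $X$ is supersingular, that is, of infinite height, then $N=\mathrm{NS}(X)$ has rank $22$ [KM, IIK]. Moreover $N^\vee/N\cong(\mathbb Z/2)^{2\sigma}$ with $1\le\sigma\le10$, and $x^2\in\mathbb Z$ for all $x\in N^\vee$ [RS2].

**(F3)** An even indefinite lattice $L$ with $L^\vee/L\cong(\mathbb Z/2)^a$ and $x^2\in\mathbb Z$ for all $x\in L^\vee$ is determined by its signature and by $a$ [N2, Theorem 3.6.2].

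**(F4)** (Witt's theorem.) An isometry between primitive sublattices of an even unimodular $\mathbb Z_\ell$-lattice extends to the whole lattice. This includes $\ell=2$ [Kn, §4].

For ordinary $X$, let $\mathcal X/W$ be Nygaard's canonical lift, and put $X'=\mathcal X_{\bar K}$. The lift is projective and unique up to unique isomorphism, and $\mathrm{Pic}(\mathcal X)=\mathrm{Pic}(X)$. See [Ny, §1] and [Tae, §1.3].

The surface $X'$ descends to an algebraically closed subfield of $\bar K$ that embeds in $\mathbb C$. Extensions of algebraically closed fields do not change the Néron–Severi group, ample cone or automorphism group of a K3 surface. We may therefore apply the complex Torelli theorem to $X'$.

**Lemma 2.1.** *Let $X$ be ordinary.*

* *(a) $\mathrm{NS}(X)=\mathrm{NS}(X')$, with the same ample cone. In particular $\mathrm{NS}(X)$ embeds primitively in $\Lambda$.*
* *(b) $X'$ determines $X$ up to isomorphism, and $\mathrm{Aut}(X)=\mathrm{Aut}(\mathcal X/W)=\mathrm{Aut}(X')$.*
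* *(c) $\mathrm{NS}(X)_2$ embeds primitively in $U^{10}$.*

*Proof.* (a) Specialization $\mathrm{NS}(X')\to\mathrm{NS}(X)$ is injective, and it is surjective because line bundles lift. The two ample cones are Weyl chambers with a common point, so they coincide.

(b) By (a), an isomorphism between the geometric generic fibres of two canonical lifts matches relatively ample line bundles. By Matsusaka–Mumford [MM] it extends to an isomorphism of the models over a finite extension of $W$. This proves the first claim.

Uniqueness of the canonical lift gives $\mathrm{Aut}(X)=\mathrm{Aut}(\mathcal X/W)$. An automorphism of $X'$ and the lift of its reduction act in the same way on $\ell$-adic cohomology for odd $\ell$. By the Torelli theorem they are equal.

(c) By [Tae, Theorem C], which holds for all $p$, there is an isomorphism of Galois modules
$$H^2_{\text{ét}}(X',\mathbb Z_2(1))\cong\mathbb Z_2(1)\oplus\mathbb Z_2^{20}\oplus\mathbb Z_2(-1).$$
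The pairing is Galois invariant. So the outer summands are isotropic and orthogonal to the middle one, and they span a copy of $U$. By (F4) the middle summand is $U^{10}$. It contains the primitive, Galois invariant sublattice $\mathrm{NS}(X)_2$. ∎

**Lemma 2.2.** *Let $P\subset\mathrm{NS}(X)$ be primitive and negative definite. After moving $P$ by the Weyl group, there is a nef class $v\in P^\perp$ with $v^2>0$ such that the curves orthogonal to $v$ are smooth rational and form a basis of the root system of $P$. If $P$ has no roots, then $v$ is ample.*

*Proof.* A root outside $P$ is not orthogonal to all of $P^\perp$, and the walls are locally finite in the positive cone. So some $v\in P^\perp$ in the positive cone is orthogonal to no root outside $P$. Move $v$ into the nef cone by the Weyl group. The irreducible curves orthogonal to $v$ are $(-2)$-curves by the Hodge index theorem. By Riemann–Roch, every root orthogonal to $v$ is, up to sign, a sum of these curves. ∎

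These curves can be contracted to give a projective surface with rational double points.

**Lemma 2.3.** *Let $\pi:Z\to Y$ be a finite surjective morphism of normal projective surfaces, with $Z$ $\mathbb Q$-factorial and $\rho(Y)\ge3$. Suppose that $-\pi^*K_Y$ is numerically equivalent to an effective divisor $B\neq0$. Then there is an irreducible curve $G\subset Y$ with $(\pi^*G)^2<0$ and $B\cdot\pi^*G>0$.*

*Proof.* Taking norms shows that $Y$ is $\mathbb Q$-factorial. By [Tan, Theorem 1.1], a normal projective $\mathbb Q$-factorial surface has a sequence of birational contractions of $K$-negative irreducible curves, ending in a surface with $K$ nef or with $\rho\le2$. Here $K_Y$ is not nef and $\rho(Y)\ge3$, so the sequence is not empty. Let $G$ be the first contracted curve. ∎

## 3. Proof of Theorem A

### Freeness survives reduction

**Proposition 3.1.** *Let $\iota$ be an involution of $X$ such that $\mathrm{NS}(X)^\iota$ has rank at least $3$ and contains no root. Then $\iota$ fixes no curve pointwise.*

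*Proof.* The quotient map $\pi:X\to Y=X/\iota$ is separable, so $0\sim K_X\sim\pi^*K_Y+B$. The ramification divisor $B$ is effective, and its support is the union of the pointwise fixed curves.

Suppose $B\ne0$. Since $\rho(Y)=\operatorname{rank}\mathrm{NS}(X)^\iota\ge3$, Lemma 2.3 gives a curve $G$. Let $C$ be a component of $\pi^{-1}(G)$.

If $\iota C=C$, then $C^2<0$, so $C$ is an invariant root. This is excluded.

Hence $\pi^*G$ is a positive multiple of $C+\iota C$, and $2C^2+2\,C\cdot\iota C<0$. This forces $C^2=-2$ and $C\cdot\iota C\in\{0,1\}$. If $C\cdot\iota C=1$, then $C+\iota C$ is an invariant root, which is again excluded. So $C$ and $\iota C$ are disjoint, and neither contains a fixed point. This contradicts $B\cdot\pi^*G>0$. ∎

**Lemma 3.2.** *If $\iota$ is a free involution of a K3 surface $S$, in any characteristic, then $\mathrm{NS}(S)^\iota\cong\Gamma(2)$. This sublattice is primitive, contains an ample class, and is orthogonal to no root.*

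*Proof.* The quotient is an Enriques surface, whose numerical lattice is $\Gamma$ [CDL, Chapter 1]. Every invariant line bundle descends, because the obstruction group $H^2(\mathbb Z/2,k^*)=k^*/k^{*2}$ vanishes. So $\mathrm{NS}(S)^\iota\cong\Gamma(2)$, and an invariant lattice is always primitive. If $v$ is ample, so is $v+\iota^*v$. No root is orthogonal to an ample class. ∎

**Proposition 3.3.** *Let $X$ be ordinary and let $\iota$ be an involution of $\mathcal X/W$. Then $\iota$ is free on $X$ if and only if it is free on $X'$.*

*Proof.* Let $F\subset\mathcal X$ be the fixed scheme. It is proper over $W$, so freeness on $X$ implies freeness on $X'$.

Conversely, suppose $\iota$ is free on $X'$, so that $F$ is supported on $X$. By Lemmas 2.1 and 3.2, $\mathrm{NS}(X)^\iota\cong\Gamma(2)$. All squares in this lattice are divisible by $4$. Proposition 3.1 therefore gives $\dim F\le0$.

On the other hand, $F$ is the preimage of the diagonal under $(1,\iota):\mathcal X\to\mathcal X\times_W\mathcal X$. So it is locally defined by two equations. The local rings of $\mathcal X$ at closed points have dimension $3$. By Krull's theorem, $F$ has dimension at least $1$ at each of its closed points. Hence $F=\emptyset$. ∎

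### Roots in the orthogonal complement

**Lemma 3.4.** *If $X$ has finite height and $M\cong\Gamma(2)$ is primitive in $\mathrm{NS}(X)$, then $X$ is ordinary and $M^\perp$ has no root.*

*Proof.* With $H$ as in (F1), the image of $M$ in $H/2H$ is a totally isotropic subspace of dimension $10$. Hence $22-2h\ge20$. So $h=1$, and this subspace is its own orthogonal complement.

If $r\in M^\perp$ were a root, we would have $r\equiv m\pmod{2H}$ for some $m\in M$. Then $(r+m)/2\in H$ would have square $(m^2-2)/4$. This is not in $\mathbb Z_2$, since $4\mid m^2$. ∎

**Lemma 3.5.** *If $X$ is supersingular and $M\cong\Gamma(2)$ is any sublattice of $N=\mathrm{NS}(X)$, then $M^\perp$ contains a root.*

*Proof.* By (F2), $q$ vanishes on $2N^\vee$. It induces a nondegenerate quadratic form on $N/2N^\vee$, which has dimension $22-2\sigma$. It also vanishes on the image of $M$.

Choose a maximal subspace that contains this image and on which $q$ vanishes. Its codimension is $11-\sigma$ or $12-\sigma$. Let $L\subset N$ be its preimage. Then $L_0=L(1/2)$ is an even lattice of signature $(1,21)$, and
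$$|\det L_0|=2^{2\sigma-22}\,[N:L]^2\in\{1,4\}.$$
There is no even unimodular lattice of signature $(1,21)$, so the codimension is $12-\sigma$.

Since $L\supset2N^\vee$, the dual of $L_0$, as a subgroup of $N\otimes\mathbb Q$, is
$$L_0^\vee=\{x\in N: x\cdot L\subset2\mathbb Z\}.$$
By maximality, $q$ is anisotropic on the plane $L_0^\vee/L_0$. In other words, every element of $L_0^\vee\setminus L_0$ has odd square for the halved form.

We use the halved form for the rest of the proof. The unimodular lattice $M(1/2)\cong\Gamma$ splits off, so $L_0=\Gamma\oplus Q$ with $Q$ even and negative definite of rank $12$. Choose $x\in Q^\vee\setminus Q$. Then $Q+\mathbb Zx$ is an odd unimodular lattice whose even sublattice is $Q$.

By Kneser's classification [CS, Chapter 16], $Q+\mathbb Zx$ is $\langle-1\rangle^{12}$, $E_8\oplus\langle-1\rangle^4$ or $D_{12}^+$. In the last case $Q\cong D_{12}$, whose dual contains $\langle-1\rangle^{12}$. So in every case $Q^\vee$ contains a vector of square $-1$. Since $Q^\vee\subset N$, this vector is a root of $N$ orthogonal to $M$. ∎

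### End of the proof

Lemma 3.2 gives (i)⇒(ii), and Lemma 3.5 gives (ii)⇒(iii).

Assume (iii), and let $M$ be the image of $\Gamma(2)$. By Lemma 3.4, $X$ is ordinary and $M^\perp$ has no root. By Lemma 2.2 we may assume that $M$ contains an ample class.

View $M$ as a primitive sublattice of $\Lambda$ through $X'$. Since $M^\vee/M$ is killed by $2$, the map equal to $1$ on $M$ and to $-1$ on its orthogonal complement extends to $\Lambda$. It is a Hodge isometry fixing an ample class, so it is induced by a unique involution $\iota$ of $X'$.

A non-symplectic involution of a complex K3 surface with invariant lattice $\Gamma(2)$ is free [N3, Theorem 4.2.2]. By Lemma 2.1(b) and Proposition 3.3, $\iota$ gives a free involution of $X$ with invariant lattice $M$. This proves (i), and also the surjectivity of $\iota\mapsto\mathrm{NS}(X)^\iota$.

For injectivity, lift a free involution $\iota$ of $X$ to $X'$. The lift is free, so its invariant lattice in $\Lambda$ has rank $10$ and equals $\mathrm{NS}(X)^\iota$. This lattice determines the action on $\Lambda$, and hence determines $\iota$. ∎

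By Proposition 3.3, the Enriques quotients of $X$ correspond bijectively to those of $X'$. Counts of Enriques quotients over $\mathbb C$ therefore carry over to characteristic 2.

## 4. Proof of Theorem B

Let $R$ be the lattice generated by orthogonal roots $e_1,\dots,e_{12}$ together with $\frac12\sum e_i$. Its only roots are the $\pm e_i$.

**Lemma 4.1.** *If $X$ is supersingular, then $\mathrm{NS}(X)$ contains $\Gamma(2)$ and $R$ as primitive sublattices, each the orthogonal complement of the other.*

*Proof.* We have $R^\vee=\{\frac12\sum a_ie_i: a_i\in\mathbb Z,\ \sum a_i\text{ even}\}$. So the discriminant form of $R$, like that of $\Gamma(2)$, is a nondegenerate $\mathbb Z/2\mathbb Z$-valued quadratic form on $\mathbb F_2^{10}$.

Any such form is a sum of four hyperbolic planes and a plane representing $1$. The two discriminant forms therefore contain isometric subspaces of dimension $9$, and hence of dimension $10-\sigma$.

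The graph of such an isometry defines an even overlattice of $\Gamma(2)\oplus R$ in which both summands are primitive. Its discriminant group is $(\mathbb Z/2)^{2\sigma}$, and all vectors of its dual have integral square. By (F2) and (F3) it is isometric to $\mathrm{NS}(X)$. ∎

**Proposition 4.2.** *A supersingular $X$ is the minimal resolution of the canonical cover of an Enriques surface.*

*Proof.* By Lemmas 4.1 and 2.2, $X$ contains disjoint smooth rational curves $E_1,\dots,E_{12}$ with two properties: $E=\sum E_i$ is divisible by $2$ in $\mathrm{Pic}(X)$, and no root is orthogonal to all the $E_i$. Let $X\to\bar X$ contract them to nodes.

Choose $f\in k(X)$ with $\operatorname{div}f\equiv E\pmod 2$. As in [KKS], consider
$$\eta=df/f\in H^0(X,\Omega^1_X(\log E)).$$
It has residue $1$ along each $E_i$, so its zeros as a section of this bundle avoid $E$. Let $B$ be the divisorial part of its zero scheme.

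Fix a nonzero regular $2$-form $\omega$, and define a derivation $D$ by $D(g)\,\omega=dg\wedge\eta$. On $X\setminus E$ it is regular and has the same zeros as $\eta$. By normality it is a regular derivation of $\bar X$. The derivations of $k(X)$ that kill $f$ form a line, so $D^2=\lambda D$ for some $\lambda\in k(X)$.

*Step 1: $B=0$.* Let $\pi:\bar X\to Y=\bar X^D$ be the quotient. It is purely inseparable, so $\rho(Y)=10$. The Rudakov–Shafarevich formula [RS1] gives $0\sim K_{\bar X}\sim\pi^*K_Y+B$.

Suppose $B\neq0$. Lemma 2.3 yields an irreducible curve $\bar C\subset\bar X$ that meets $B$ and has $\bar C^2<0$. Its strict transform $C$ satisfies
$$C^2+\tfrac12\sum_i(C\cdot E_i)^2=\bar C^2<0 .$$
Thus $C$ is a smooth rational curve and $\sum(C\cdot E_i)^2\le3$. The number $C\cdot E$ is even, and it is nonzero because $C$ is a root. So $C$ meets $E$ transversally in exactly two points.

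The pullback of $\eta$ to $C\cong\mathbb P^1$ then has exactly two simple poles, and hence no zero. But it vanishes on $C\cap B$. This contradiction proves $B=0$.

*Step 2: $D$ has no zero on $X\setminus E$.* By Step 1 the zero scheme of $\eta$ is finite. Its length is $c_2(\Omega^1_X(\log E))=c_2(X)+E^2=24-24=0$.

*Step 3: $D$ fixes no node.* Let $z$ be the image of $E_i$. Choose local coordinates $x,y$ at a point $t\in E_i$, with $E_i=\{x=0\}$. Write $\eta=a\,dx/x+b\,dy$, so that $a(t)=1$.

The maximal ideal $\mathfrak m_z$ surjects onto $H^0(E_i,\mathcal O(-E_i))=H^0(\mathbb P^1,\mathcal O(2))$. So there is $g=xg_1\in\mathfrak m_z$ such that $g_1|_{E_i}$ has a simple zero at $t$. Then
$$dg\wedge\eta=\bigl(b(g_1+x\,\partial_xg_1)-a\,\partial_yg_1\bigr)\,dx\wedge dy$$
does not vanish at $t$. Hence $D(g)$ is a unit at $z$.

*Conclusion.* Near every point of $\bar X$ there is a function $g$ with $D(g)$ a unit. So $\lambda=D^2(g)/D(g)$ is regular everywhere, hence constant. After scaling, $D^2=D$ or $D^2=0$. By [M1, Proposition 3.6], the quotient of a K3 surface with only nodes by a fixed-point-free derivation of this kind is a smooth Enriques surface, and the nodal surface is its canonical cover. ∎

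For supersingular $X$, Theorem B follows from Lemma 4.1 and Proposition 4.2.

Now let $X$ have finite height. An Enriques surface with inseparable canonical cover is unirational [Bl], and so is that cover. A unirational K3 surface has $\rho=22$ [Sh]. So $X$ can be birational only to an étale canonical cover, which is a K3 surface and hence isomorphic to $X$. Theorem A completes the proof. ∎

## 5. Kummer surfaces

We recall the following from [Ka, LS]. The minimal resolution $\mathrm{Km}(A)$ of $A/\pm1$ is a K3 surface exactly when $A$ is not supersingular. There are two cases.

| $2$-rank of $A$ | height $h$ of $\mathrm{Km}(A)$ | singular points of $A/\pm1$ |
|---|---|---|
| $2$ (ordinary) | $1$ | four of type $D_4^1$ |
| $1$ | $2$ | two of type $D_8^2$ |

Let $J_1$ be the overlattice of $D_4^{\oplus4}$ with glue group $\{(x,x,x,x):x\in D_4^\vee/D_4\}$. Let $J_2$ be the overlattice of $D_8^{\oplus2}$ with glue vector $(s,s)$, where $s$ is a spinor class. Neither overlattice has new roots.

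By (F3), $J_1\oplus U^2\cong U(2)^2\oplus E_8^2$. By (F4) it follows that, for every prime $\ell$,
$$J_1\otimes\mathbb Z_\ell\cong U(2)^2\oplus U^6. \tag{5.1}$$

Parts (a) and (b) below are a lattice form of Matsumoto's characterization of Kummer surfaces [M2, §4]. We include a proof, since we also need (c).

**Proposition 5.1.**

* *(a) If $\mathrm{Km}(A)$ is a K3 surface of height $h$, the saturation $P$ of the lattice spanned by its exceptional curves is isometric to $J_h$.*
* *(b) If $X$ has height $h\in\{1,2\}$ and $J_h$ embeds primitively in $\mathrm{NS}(X)$, then $X$ is a Kummer surface.*
* *(c) A non-supersingular abelian surface $A$ is determined by the surface $A/\pm1$.*

*Proof.* (a) A root of $P$ is effective up to sign, and is orthogonal to the pullback of an ample class on $A/\pm1$. So it is a combination of exceptional curves, and $P$ has no new roots. By (F1), the $2$-elementary group $P^\vee/P$ needs at most $22-2h-16=6-2h$ generators. The glue group therefore has order at least $4$ if $h=1$, and at least $2$ if $h=2$.

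Let $h=1$. A glue word with $w$ nonzero entries is represented by a vector of square $-w$. So every nonzero word has $w=4$, and the glue group projects isomorphically to each factor. Since $O(D_4)$ induces every automorphism of $D_4^\vee/D_4$, we get $P\cong J_1$.

Let $h=2$. The shortest vectors in the four classes of $D_8^\vee/D_8$ have squares $0,-1,-2,-2$, the last two being the spinor classes. So both entries of a nonzero word are spinor classes, and the glue group has order $2$. Since $O(D_8)$ exchanges the spinor classes, $P\cong J_2$.

(b) Lemma 2.2 gives a contraction $X\to\bar X$ with $n=4/h$ singular points of type $D_{4h}$. By [M3, Theorem 1.2] (see also [M2, §2]), a $D_4$ point on a K3 surface of height $1$ has type $D_4^1$, and a $D_8$ point on one of height $2$ has type $D_8^2$.

Fix an abelian surface $A_0$ of $2$-rank $3-h$. By Artin approximation, each singular point of $\bar X$ is étale locally isomorphic to the origin of $A_0/\pm1$. By purity of the branch locus, its local fundamental group is $\mathbb Z/2$, and the corresponding double cover is smooth. If $X^\circ$ is the smooth locus of $\bar X$, we obtain an exact sequence in étale cohomology
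$$H^1(\bar X,\mathbb Z/2)\to H^1(X^\circ,\mathbb Z/2)\to(\mathbb Z/2)^n\xrightarrow{\ \partial\ }H^2(\bar X,\mathbb Z/2). \tag{5.2}$$
We have $H^i(\bar X,\mathcal O)=H^i(X,\mathcal O)$. So the Artin–Schreier sequence shows that the first group is $0$, and that the last is $\mathbb Z/2$ for $h=1$ and $0$ for $h=2$.

Consider a class in $H^1(X^\circ,\mathbb Z/2)$ that is nontrivial at exactly $r\geq1$ singular points. Let $\pi:Z\to\bar X$ be the associated normal double cover, with involution $\tau$. It is étale in codimension one, so $\omega_Z$ is trivial and $\chi(\mathcal O_Z)\le2$.

The map $1+\tau:\pi_*\mathcal O_Z\to\mathcal O_{\bar X}$ has kernel $\mathcal O_{\bar X}$. Its cokernel is supported at the $r$ branch points, with a length $c$ at each that depends only on the local model. So $\chi(\mathcal O_Z)=4-rc$. The same calculation for $A_0\to A_0/\pm1$ gives $0=4-nc$, so $c=h$.

For $h=1$, the inequality $\chi(\mathcal O_Z)\le 2$ excludes $r=1$. So $\partial$ is nonzero on each of the four basis vectors, and it kills their sum. For $h=2$ we have $\partial=0$. In both cases there is a cover $Z$ branched at all $n$ points.

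This $Z$ is smooth, with $K_Z=0$ and $\chi(\mathcal O_Z)=0$. For odd $\ell$, the space $H^2(Z,\mathbb Q_\ell)^\tau=H^2(\bar X,\mathbb Q_\ell)$ has dimension $6$. By the classification of surfaces [BM], $Z$ is abelian, and then $\tau$ acts trivially on $H^2=\bigwedge^2H^1$. So $\tau$ acts on $H^1$ as $\pm1$. Taking a fixed point as origin, we get $\tau=-1$.

(c) The cover $A\to A/\pm1$ is the unique class in (5.2) that maps to $(1,\dots,1)$. ∎

The classical Kummer lattice $J$ has rank $16$ and discriminant group $(\mathbb Z/2)^6$. By (F1) it never embeds primitively in $\mathrm{NS}(\mathrm{Km}(A))$. So statement 2 of the introduction is false as written for $p=2$, and Proposition 5.1 replaces it.

## 6. Proof of Theorem C

Put $N=\mathrm{NS}(X)$. Let $(*)$ be the condition that $q$ vanishes on a $10$-dimensional subspace of $N/2N$. If $X$ has finite height, then $(*)$ forces $X$ to be ordinary, by (F1).

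**Lemma 6.1.** *Let $X$ be ordinary with $\rho\ge16$, and let $S$ be the orthogonal complement of $N_2$ in $U^{10}$.*

* *(a) If a lattice $P$ embeds in $N\otimes\mathbb R$, and $P_\ell$ embeds primitively in $N_\ell$ for all $\ell$, then $P$ embeds primitively in $N$.*
* *(b) For odd $\ell$, $N_\ell$ contains $U^{\rho-11}$.*
* *(c) Condition $(*)$ holds if and only if all squares in $S$ are divisible by $4$. In that case $N_2$ contains $U(2)^s\oplus U^{10-2s}$ primitively whenever $20-\rho\le s\le5$.*

*Proof.* (a) By Hasse–Minkowski we may assume $P\subset N\otimes\mathbb Q$. For almost all $\ell$, $P_\ell$ is then primitive in $N_\ell$. For the remaining $\ell$, Witt's theorem over $\mathbb Q_\ell$ gives an isometry $g_\ell$ such that $P_\ell$ is primitive in $g_\ell N_\ell$. So $P$ is primitive in some lattice in the genus of $N$.

As $N$ is primitive in $\Lambda$, the group $N^\vee/N$ needs at most $22-\rho\le\rho-2$ generators. An even indefinite lattice with this property is unique in its genus [N2, Corollary 1.13.3].

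(b) An even $\mathbb Z_\ell$-lattice with basis $x_1,\dots,x_t$ embeds primitively in $U^t$. If $e_i,f_i$ are the standard bases, an embedding is
$$x_i\mapsto e_i+\tfrac12x_i^2\,f_i+\sum_{j<i}(x_i\cdot x_j)f_j .$$
By (F4) we may therefore assume that the complement of $N_\ell$ in $\Lambda_\ell=U^{11}$ lies in the first $22-\rho$ planes. The other $\rho-11$ planes lie in $N_\ell$.

(c) A subspace as in $(*)$ is its own orthogonal complement in $U^{10}\otimes\mathbb F_2$. So it contains the image of $S$, and all squares in $S$ are divisible by $4$.

Conversely, suppose $S=S_0(2)$ with $S_0$ even, and let $20-\rho\le s\le5$. Embed $S_0$ primitively in $U^s$. Then $S$ embeds primitively in the diagonal $U(2)^s\subset U^s\oplus U^s\subset U^{10}$. By (F4) we may assume that this is the given embedding of $S$. Then $N_2=S^\perp$ contains the complement of the diagonal, which is $U(2)^s\oplus U^{10-2s}$. The case $s=5$ gives $(*)$. ∎

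*Proof of Theorem C.* (a) A primitive copy of $\Gamma(2)$ gives $(*)$. Conversely, assume $(*)$. The lattice $\Gamma(2)_\ell$ is $U^5$ for odd $\ell$ and $U(2)^5$ for $\ell=2$. Lemma 6.1 with $s=5$ shows that $\Gamma(2)$ embeds primitively in $N$. Now apply Theorem A.

(b) If $A$ is not ordinary, then $\mathrm{Km}(A)$ has height $2$, and Theorem A excludes a free involution. If $A$ is ordinary, then $\rho\ge17$ and $J_1$ is primitive in $N$. By (5.1), $q$ vanishes on a subspace of $J_1/2J_1$ of dimension $4+6=10$. So (a) applies.

(c), (d) Here $X$ is ordinary by (F1) and (F2). We have just seen that an ordinary Kummer surface satisfies $(*)$. Conversely, assume $(*)$. Since $\rho-11\ge8$, (5.1) and Lemma 6.1 with $s=2$ give a primitive embedding $J_1\subset N$. So $X$ is a Kummer surface by Proposition 5.1(b).

It remains to evaluate $(*)$. If $\rho=20$, then $S=0$ and $(*)$ holds. If $\rho=19$, then $S$ has rank one, and its determinant has the same $2$-adic valuation as $\det N$. So $(*)$ holds exactly when $4\mid\det N$. ∎

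## 7. Proof of Theorem D

Fix embeddings of $\bar{\mathbb Q}$ in $\mathbb C$ and in $\bar K$. Consider the following sets of isomorphism classes:

* $\mathcal S_d$, the oriented even positive definite lattices of rank $2$ and determinant $d$;
* $\mathcal K_d$, the K3 surfaces over $k$ with $\rho=20$ and $|\det\mathrm{NS}|=d$;
* $\mathcal A_d$, the abelian surfaces over $k$ with $\rho=4$ and $|\det\mathrm{NS}|=d$.

The set $\mathcal S_d$ is finite. For $d\equiv7\pmod 8$ we construct a cycle of injections between the three sets. This avoids any appeal to a good reduction theorem for K3 surfaces.

**Step 1. $\mathcal K_d$ injects into $\mathcal S_d$, and is empty unless $d\equiv7\pmod8$.**

A surface $X\in\mathcal K_d$ is ordinary. By [SI], $X'$ descends uniquely to $\bar{\mathbb Q}$ and is determined by its oriented transcendental lattice $T\in\mathcal S_d$. By Lemma 2.1(b), $T$ determines $X$. By Lemma 2.1(c), $\mathrm{NS}(X)_2\cong U^{10}$. So $\det\mathrm{NS}(X)=-d$ is the square of a $2$-adic unit, which means $d\equiv7\pmod8$.

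**Step 2. If $d\equiv7\pmod8$, then $\mathcal S_d$ injects into $\mathcal A_d$.**

By Shioda–Mitani [SM], each $T\in\mathcal S_d$ is the oriented transcendental lattice of a product $A_T=F_1\times F_2$. Here $F_1,F_2$ are elliptic curves over $\bar{\mathbb Q}$ whose endomorphism rings contain the order of discriminant $-d$.

The prime $2$ splits in $\mathbb Q(\sqrt{-d})$ and does not divide the conductors. By Deuring's theorem [La, Chapter 13, §4], each $F_i$ has good ordinary reduction with the same endomorphism ring. This ring becomes $\mathbb Z_2\times\mathbb Z_2$ over $\mathbb Z_2$, so the $2$-divisible group of the model splits. Thus $F_i$ is the Serre–Tate canonical lift of its reduction.

Canonical lifting is fully faithful. So the reduction $\bar A_T$ over $k$ determines $A_T$, and hence $T$. For the same reason $\mathrm{Hom}(F_1,F_2)$ and its degree form are unchanged by reduction. Hence $\mathrm{NS}(\bar A_T)\cong\mathrm{NS}(A_T)$, and $\bar A_T\in\mathcal A_d$.

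**Step 3. The map $\mathrm{Km}$ is injective on abelian surfaces with $\rho=4$, and sends $\mathcal A_d$ to $\mathcal K_d$ for odd $d$.**

Let $\rho(A)=4$. Then $A$ is not supersingular, so $X=\mathrm{Km}(A)$ is a K3 surface. Let $P\subset\mathrm{NS}(X)$ be its saturated exceptional lattice. Then $P^\perp=\mathrm{Pic}(A/\pm1)$, because the singularities are rational.

Pullback from $P^\perp$ to $\mathrm{NS}(A)$ doubles the form, and taking norms shows that its cokernel is killed by $2$. So $\rho(X)=20$, $X$ is ordinary, and $P\cong J_1$. Moreover $|\det\mathrm{NS}(X)|$ and $|\det\mathrm{NS}(A)|$ have the same odd part. The former is odd by Step 1, which proves the second assertion.

Suppose that also $X\cong\mathrm{Km}(A_1)$, with saturated exceptional lattice $P_1\cong J_1$. Let $T\subset\Lambda$ be the transcendental lattice of $X'$. The determinants of $J_1$ and $T$ are coprime, so $P\oplus T$ and $P_1\oplus T$ are both primitive in $\Lambda$.

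We apply [N2, Theorem 1.14.4]. It says that a primitive embedding of an even lattice $L$ in an even unimodular lattice is unique up to isometry under the following conditions:

* the complement is indefinite, say of rank $r$;
* each odd primary part of $L^\vee/L$ needs at most $r-2$ generators;
* if the $2$-part needs $r$ generators, the discriminant form of $U(2)$ splits off from it.

For $L=J_1\oplus T$ the complement has signature $(1,3)$. The odd parts need at most $2$ generators, and the $2$-part is the discriminant form of $U(2)^2$. So there is $g\in O(\Lambda)$ with $g|_T=1$ and $g(P)=P_1$. It is a Hodge isometry. Replacing $g$ by $-g$ if necessary, we may assume that it preserves the positive cone of $\mathrm{NS}(X)\otimes\mathbb R$.

Let $v\in P^\perp$ be the pullback of an ample class on $A/\pm1$. The roots of $\mathrm{NS}(X)$ orthogonal to $v$ are those of $P$. So the roots orthogonal to $g(v)\in P_1^\perp$ are those of $P_1$. Every class in the positive cone of the abelian surface $A_1$ is ample, so $g(v)$ is nef.

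The ample cone of $X$ and its image under $g$ are therefore two Weyl chambers with $g(v)$ in their closures. They differ by a product $w$ of reflections in roots of $P_1$. Then $wg$ is a Hodge isometry that preserves the ample cone and maps $P$ to $P_1$.

By the Torelli theorem and Lemma 2.1(b), $wg$ is induced by an automorphism of $X$. This automorphism matches the two sets of exceptional curves, so $A/\pm1\cong A_1/\pm1$. Proposition 5.1(c) gives $A\cong A_1$.

**Conclusion.** For $d\equiv7\pmod8$ we have injections
$$\mathcal S_d\hookrightarrow\mathcal A_d\overset{\mathrm{Km}}{\hookrightarrow}\mathcal K_d\hookrightarrow\mathcal S_d .$$
Since $\mathcal S_d$ is finite, all three are bijections. By Step 1, these sets $\mathcal K_d$ contain every K3 surface with $\rho=20$. By the injectivity in Step 3, the corresponding sets $\mathcal A_d$ then contain every abelian surface with $\rho=4$.

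The surfaces $\bar A_T$ and $\mathrm{Km}(\bar A_T)$ are defined over finite fields. Finally, $\mathcal S_d$ is the set of proper equivalence classes of positive definite binary forms of discriminant $-d$, primitive or not. Its cardinality is $\sum_{f^2\mid d}h(-d/f^2)$. ∎

In particular, a K3 surface over $\bar{\mathbb Q}$ with $\rho=20$ and $d\equiv7\pmod 8$ has potentially good ordinary reduction at every place above $2$.
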